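\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Ends of conformally flat Lorentz manifolds]{Ends and connected sums of closed\\ conformally flat Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C18, 57M50}
\keywords{Conformal Lorentz geometry, Einstein universe, Kleinian manifolds, ends of groups, connected sums, null completeness.}

\begin{abstract}
We study closed conformally flat Lorentz manifolds of dimension $n\ge3$ whose fundamental group has more than one end. We prove that such a manifold, if time-oriented, either is covered by the Einstein universe $\R\times S^{n-1}$ or contains an open region with infinite cyclic fundamental group which no past-directed causal curve can leave. The method shows that a domain of the Einstein universe with a compact quotient has at most two ends. Hence, in contrast with the Riemannian case, a closed Lorentzian Kleinian manifold is not a nontrivial connected sum, unless both summands are doubly covered by spheres. We also show that a null complete metric forces the fundamental group to have one end, unless the manifold is covered by the Einstein universe. In dimension three, the manifolds of both classes are aspherical or covered by $\R\times S^2$.
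\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the topology of closed conformally flat Lorentz manifolds of dimension $n\ge 3$. These are the manifolds locally modeled on the Einstein universe $\E=\R\times S^{n-1}$, with the conformal class of the product metric $-dt^2+g_{S^{n-1}}$. Such a manifold is called \textit{Kleinian} if it is the quotient of a domain of $\E$ by a group of conformal transformations acting freely and properly discontinuously. This includes the quotients of domains of the conformal compactification of Minkowski space, which is covered by $\E$.

\vskip0.2cm
\noindent\textbf{Background and motivations.}
In definite signature, the connected sum of two conformally flat manifolds is conformally flat \cite{Ku}, and by Klein's combination theorem the connected sum of two Kleinian manifolds is Kleinian (cf.\ \cite{Ma}). Both facts rest on the inversion in a small sphere. A Lorentzian inversion is singular along a whole light cone, so the construction does not carry over. This does not rule out other constructions. Every closed 3-manifold has a Lorentz metric, and Frances \cite{Fr} showed that nonabelian free groups can act properly and cocompactly on domains of compactified Minkowski space. One is led to the following question.

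\vskip0.1cm
\noindent\textit{Can a nontrivial connected sum be a Lorentzian Kleinian manifold? Can it carry a complete conformally flat Lorentz metric?}

\vskip0.1cm
\noindent As far as we know, the answer was unknown even for $(S^1\times S^2)\#(S^1\times S^2)$ and $T^3\# T^3$.

\vskip0.1cm
\noindent\textit{Related work.}
For Lorentzian Kleinian groups and the geometry of the model we refer to \cite{BCDGM,Fr}. The fundamental group of a closed conformally flat Lorentz manifold is infinite (cf.\ \cite[Proposition B]{MP}). Classification results are available under additional hypotheses: Lee and Melnick \cite{LM} treated unipotent holonomy, and Chalumeau and Galiay \cite{CG} treated bounded domains of Minkowski space.

The closest result that we know of belongs to affine geometry. Choi \cite{Ch} proved that a closed affine 3-manifold covered by a domain of $\R^3$ is irreducible or is a Hopf manifold. His toral $\pi$-submanifolds play a role similar to that of the Reeb regions below. His proof uses a decomposition into convex and concave projective pieces, whereas ours uses the causal structure and works in every dimension.

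We borrow two ideas. The first is to renormalize by deck transformations near a point of incompleteness, as Fried \cite{Fri} and Carri\`ere \cite{Ca} did. The second is to sweep a manifold by hypersurfaces until compactness is lost, as in the Hartogs extension theorem and in Novikov's theorem on Reeb components \cite{No}.

\vskip0.1cm
\noindent\textit{Purposes.}
We first determine how the presence of several ends constrains the causal structure of an arbitrary closed conformally flat Lorentz manifold. We then use this to answer the first part of the question in all dimensions, and the second part whenever neither summand is simply connected, which covers all of dimension three. No assumption is made on the holonomy group or on the existence of symmetries.

\vskip0.2cm
\noindent\textbf{Description of results.}
Let $M$ be a closed, time-oriented, conformally flat Lorentz manifold. A \textit{Reeb region} of $M$ is a connected open subset $R\ne M$ with the following properties:
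\begin{itemize}
\item no past-directed causal curve leaves $R$;
\item $\pi_1(R)$ is infinite cyclic and injects into $\pi_1(M)$;
\item the universal covering of $R$ is conformal to a past set of Minkowski space which contains a half-space.
\end{itemize}
Our basic result is an alternative of Novikov type.

\vskip0.2cm
\noindent{\bf Theorem A.}\,\,\textit{Let $M$ be a closed, time-oriented, conformally flat Lorentz manifold of dimension $n\ge3$. If $\pi_1(M)$ has more than one end, then either the universal covering of $M$ is conformal to $\E$, or $M$ contains a Reeb region.}

\vskip0.2cm
\noindent\textit{Kleinian manifolds.}
The proof of Theorem A applies to every regular covering of $M$ on which a developing map is defined. For a domain of $\E$, we show that the boundary of a Reeb region singles out a point fixed by the whole group. This gives the following.

\vskip0.2cm
\noindent{\bf Theorem B.}\,\,\textit{Let $M=\Omega/\Gamma$ be a closed Kleinian manifold, where $\Omega\subset\E$ and $n\ge3$. Then $\Omega$ has at most two ends. If $M=M_1\#M_2$, then either one of the summands is homeomorphic to $S^n$, or both have a double covering homeomorphic to $S^n$. If $n=3$, then $M$ is aspherical or is finitely covered by $S^1\times S^2$.}

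\vskip0.2cm
\noindent\textit{Complete manifolds.}
To the generator of the fundamental group of a Reeb region we attach an invariant quadratic form on $\R^{2,n}$. It controls the conformal factor of any metric in the conformal class and produces a null geodesic of finite affine length.

\vskip0.2cm
\noindent{\bf Theorem C.}\,\,\textit{Let $(M,g)$ be a closed conformally flat Lorentz manifold of dimension $n\ge3$ all of whose null geodesics are complete. Then either $\pi_1(M)$ has one end, or the universal covering of $M$ is conformal to $\E$. In particular, $\pi_1(M)$ is not a nontrivial free product other than $\Z_2*\Z_2$. If $n=3$, then $M$ is aspherical or is covered by $\E$.}

\vskip0.2cm
The exceptions in the three statements do occur (cf.\ Section \ref{s5.3}). We do not decide whether a connected sum such as $T^3\#T^3$ can carry a conformally flat Lorentz structure which is neither Kleinian nor null complete. By Theorem A, the time-orientable covering of such a manifold would contain a Reeb region for each of its two time-orientations.

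\vskip0.2cm
Section \ref{s2} fixes the notation for the Einstein universe, its Minkowski chambers, and ends. Section \ref{s3} introduces Minkowski cells, shows that they appear wherever a spacelike sweep breaks down, and ends with the proof of Theorem \ref{thmA}. Section \ref{s4} treats Kleinian manifolds and proves Theorem \ref{thmB}. Section \ref{s5} proves Theorem \ref{thmC} and discusses some examples.

\section{Preliminaries}\label{s2}

Throughout, $n\ge3$ and manifolds are connected. We use the standard notation $\ll$, $I^\pm$, $J^\pm$ of causality theory \cite{HE}. An open set $U$ is a \textit{past set} if $I^-(x)\subset U$ for all $x\in U$. It then contains $J^-(x)$ for all $x\in U$, and its closure is a topological manifold with boundary \cite[Proposition 6.3.1]{HE}.

\subsection{The Einstein universe}\label{s2.1}

Let $\E=\R\times S^{n-1}$, with the metric $g_\E=-dt^2+g_{S^{n-1}}$ and the time-orientation given by $\partial_t$. If $d$ is the spherical distance, then $(t,\omega)\ll(t',\omega')$ if and only if $d(\omega,\omega')<t'-t$. Let $\R^{2,n}$ be $\R^2\times\R^n$ with the scalar product which is negative definite on the first factor and positive definite on the second. The map
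\[
\iota:\E\ni(t,\omega)\longmapsto(\cos t,\sin t,\omega)\in\R^{2,n}
\]
is an isometric covering of a cross section of the null cone, and
\begin{equation}\label{2.1}
\la\iota(t,\omega),\iota(t',\omega')\ra=\cos d(\omega,\omega')-\cos(t-t').
\end{equation}

Let $G$ be the group of conformal transformations of $\E$ which preserve the time-orientation. The translation $\zeta(t,\omega)=(t+2\pi,\omega)$ is central in $G$. For each $h\in G$ there are $\hat h\in \mathrm{O}(2,n)$ and a positive function $j_h$ such that
\begin{equation}\label{2.2}
\iota\circ h=j_h\cdot(\hat h\circ\iota),\qquad h^*g_\E=j_h^2\,g_\E .
\end{equation}
By Liouville's theorem, a conformal diffeomorphism between domains of $\E$ extends to $\E$. For these facts and those of the next subsection, see \cite{BCDGM,Fr}.

\begin{lemma}\label{l:sign}
Let $V\in\R^{2,n}$ be a nonzero vector with $\la V,V\ra\le0$. If $\la\iota,V\ra\ge0$ on an open subset of $\E$, then $\la\iota,V\ra>0$ on that subset.
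\end{lemma}

\begin{proof}
Up to a positive factor, $\la\iota(t,\omega),V\ra=v\cdot\omega-\cos(t-t_0)$, with $|v|\le1$. Consider a zero of this function. If $\sin(t-t_0)\neq0$, the $t$-derivative does not vanish. If $\cos(t-t_0)=1$, then $\omega=v$, and the function becomes negative when $\omega$ is moved. If $\cos(t-t_0)=-1$, it becomes negative when $t$ is moved. So no zero is a local minimum.
\end{proof}

\subsection{The Minkowski chambers}\label{s2.2}

Let $a\in\E$ and $A=\iota(a)$. The \textit{Minkowski chamber} with \textit{vertex} $a$ is the causally convex open set
\[
P(a)=I^+(a)\cap I^-(\zeta a).
\]
By \eqref{2.1}, the components of $\{\la\iota,A\ra>0\}$ are the chambers $P(\zeta^ka)$, $k\in\Z$. Choose a null vector $A'$ with $\la A,A'\ra=1$. The formula
\begin{equation}\label{2.3}
\frac{\iota(b)}{\la\iota(b),A\ra}=A'+\xi-\tfrac12\la\xi,\xi\ra A,\qquad \xi\in\{A,A'\}^\perp\cong\R^{1,n-1},
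\end{equation}
identifies $P(a)$ conformally with Minkowski space. An element $h\in G$ maps $P(a)$ onto $P(ha)$ by a similarity.

The topological sphere $\partial I^+(a)$ separates $\E$. If $\ell$ is a future-directed null vector of $\R^{1,n-1}$, the ray $\xi-s\ell$ converges as $s\to+\infty$ to a point $b\in\partial I^+(a)$, its \textit{endpoint}. By \eqref{2.3},
\begin{equation}\label{2.4}
\iota(b)\in\R_{>0}\cdot(-\ell+\la\xi,\ell\ra A).
\end{equation}
Every point of $\partial I^+(a)$ other than its two conical points is such an endpoint.

A \textit{past half-space} of $P(a)$ is either $P(a)$ itself or a set $\{\la\xi,v\ra>c\}$, where $v\ne0$ is causal and future-directed. Every null line not parallel to $v$ has its far past in this set. Hence the endpoints of the null rays contained in a past half-space are dense in $\partial I^+(a)$.

\subsection{Developed coverings and their ends}\label{s2.3}

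\begin{defn}
A \textit{developed covering} consists of a manifold $X$, a group $\Gamma$ acting freely, properly discontinuously and cocompactly on $X$, a homomorphism $\rho:\Gamma\to G$, and a local diffeomorphism $D:X\to\E$ such that $D\circ\gamma=\rho(\gamma)\circ D$ for all $\gamma\in\Gamma$.
\end{defn}

By Liouville's theorem, the universal covering of a closed, time-oriented, conformally flat Lorentz manifold is a developed covering. We give $X$ the causal structure induced by $D$ and put $\tau=t\circ D$. This function has no critical points, so $X$ is noncompact.

A \textit{section} over an open set $B\subset\E$ is a continuous map $\sigma:B\to X$ with $D\circ\sigma=\mathrm{Id}$. If $B$ is connected, two sections which agree at one point coincide, and $\sigma(B)$ is a component of $D^{-1}(B)$. A sequence in $X$ is \textit{divergent} if it eventually leaves every compact set.

We will use the following facts about ends (cf.\ \cite{SW,St}).
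\begin{enumerate}
\item[(E1)] A group acting properly discontinuously and cocompactly on a noncompact manifold, possibly with boundary, is finitely generated and has, equivariantly, the same ends as the manifold. Their number is $1$, $2$ or $\infty$, and it is $2$ if and only if the group is virtually $\Z$.
\item[(E2)] A finitely generated group with infinitely many ends fixes none of them.
\end{enumerate}
The second fact follows from Stallings' theorem. Such a group acts on a tree with finite edge stabilizers, fixing no vertex and no end of the tree, and each end of the group determines equivariantly a vertex or an end of the tree.

\section{Minkowski cells and Reeb regions}\label{s3}

In this section $(X,\Gamma,\rho,D)$ is a developed covering.

\subsection{General properties of Minkowski cells}\label{s3.1}

\begin{defn}
A point $x\in X$ is \textit{Minkowskian} if there is $a\in\E$ such that $D(x)\in P(a)$ and $D$ maps $I^-(x)$ bijectively onto the cone $I^-(D(x))\cap P(a)$. Let $\mathcal A$ be the union of the sets $I^-(x)$, with $x$ Minkowskian. The components of $\mathcal A$ are the \textit{Minkowski cells}, or simply the \textit{cells}, of $X$.
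\end{defn}

The vertex $a$ is determined by $x$, since it is the only point where $t$ attains its minimum on the closure of $D(I^-(x))$. If $x$ is Minkowskian, so is every point of $I^-(x)$, with the same vertex. The group $\Gamma$ permutes the cells. We denote by $\Gamma_U$ the stabilizer of a cell $U$, and by $C(x)$ the closure of $I^-(x)$ in $X$.

\begin{lemma}\label{l:cell}
Let $U$ be a cell.
\begin{enumerate}
\item $U$ is a past set, any two of its points have a common past point, and $D$ maps $U$ diffeomorphically onto a past set of a chamber $P(a)$. In particular, $U$ is homeomorphic to $\R^n$.
\item For $x\in U$, the set $C(x)$ is contained in $U$, and $D$ maps it homeomorphically onto the closed cone $J^-(D(x))\cap P(a)$.
\item $\Gamma_U$ acts cocompactly on the closure $\overline U$.
\item $\overline U$ has at most two ends. If it has two, then $\Gamma_U\cong\Z$.
\end{enumerate}
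\end{lemma}

\begin{proof}
(1) For $x,x'\in\mathcal A$, write $x\sim x'$ if $I^-(x)\cap I^-(x')\neq\emptyset$. In this case $x$ and $x'$ have the same vertex. The inverses of $D|_{I^-(x)}$ and $D|_{I^-(x')}$ then agree on the intersection of their domains, because this intersection is convex in the chamber. Any three past cones of Minkowski space have a common point, so $\sim$ is an equivalence relation. Its classes are open, connected past sets, and hence they are the cells. On a class, the inverses of the maps $D|_{I^-(x)}$ glue to an inverse of $D$. Finally, a nonempty past set of Minkowski space is either the whole space or the strict subgraph of a Lipschitz function on $\R^{n-1}$.

(2) The closed cone lies in $D(U)$, and its lift to $U$ is contained in $C(x)$. Conversely, let $w=\lim w_k$, with $w_k\ll x$. Then $I^-(w)\subset I^-(x)$, so $D(w)$ is in the future of a point of $P(a)$. Since $D(w)\in J^-(D(x))$, it belongs to the closed cone. The inverse of $D|_U$ is continuous, so $w$ is the lift of $D(w)$ to $U$.

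(3) Let $y\in X$ and $w\ll y$. A cell which meets the neighborhood $I^+(w)$ of $y$ contains $w$, so there is at most one such cell. Let $K$ be a compact set with $\Gamma K=X$. Only finitely many translates $\gamma_1U,\dots,\gamma_mU$ of $U$ have closures which meet $K$. Then the $\Gamma_U$-translates of the compact set $\overline U\cap\bigcup_i\gamma_i^{-1}K$ cover $\overline U$.

(4) By (2), $C(x)$ is a closed subset of $\overline U$ with exactly one end. It therefore determines an end of $\overline U$. If $w$ is a common past point of $x$ and $x'$, then $C(w)\subset C(x)\cap C(x')$. So this end is independent of $x\in U$, and it is fixed by $\Gamma_U$. By (3), (E1) and (E2), $\overline U$ has at most two ends. If it has two, $\Gamma_U$ is virtually $\Z$. It is also torsion-free, since it acts freely on $U\cong\R^n$. Hence $\Gamma_U\cong\Z$.
\end{proof}

\subsection{Divergent sections}\label{s3.2}

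For $p=(s,\omega)\in\E$ and $0<r<1$, the \textit{box} of size $r$ below $p$ is
\[
B(p,r)=(s-r,s)\times\{\omega'\mid d(\omega,\omega')<r\}.
\]

\begin{defn}
A section $\sigma$ over $B(p,r)$ \textit{diverges at} $p$ if there is a sequence $p_k\to p$ in $B(p,r)$ such that $\sigma(p_k)$ is divergent.
\end{defn}

\begin{prop}\label{p:blowup}
Suppose that a section $\sigma$ over $B=B(p,r)$ diverges at $p$. Then there is a cell $U$ such that $D(U)$ contains a past half-space of its chamber and $U\cap\sigma(B)$ contains a divergent sequence.
\end{prop}

\begin{proof}
Write $p=(s,\omega)$. After passing to a subsequence, $\sigma(p_k)=\gamma_ky_k$, where $y_k\to y$ and the $\gamma_k\in\Gamma$ are distinct. Put $h_k=\rho(\gamma_k)$.

\vskip0.1cm
\textit{Step 1: pasts are contracted to $p$.} We prove the following statement.
\begin{equation}\label{3.1}
\begin{minipage}{0.84\textwidth}
Let $z_k\to z$ in $X$, with $\gamma_kz_k\in\sigma(B)$ and $h_kD(z_k)\to p$. If $w\ll z$, then $\gamma_kw\in\sigma(B)$ for large $k$, and $h_kD(w)\to p$.
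\end{minipage}
\end{equation}
For large $k$ there is a past-directed timelike curve $c_k$ from $z_k$ to $w$, contained in a compact set $L$ independent of $k$. Let $0<\varepsilon<r/2$ and consider the compact subset
\[
F=\{s-\varepsilon\}\times\{\omega'\mid d(\omega,\omega')\le2\varepsilon\}
\]
of $B$. For large $k$, we have $h_kD(z_k)\in B(p,\varepsilon)$ and, by proper discontinuity, $\gamma_kL\cap\sigma(F)=\emptyset$. A past-directed timelike curve issuing from $B(p,\varepsilon)$ stays in $B(p,2\varepsilon)$ until it meets $F$. As long as its image under $D$ stays there, $\gamma_kc_k$ lies in $\sigma(B)$. Since $\gamma_kc_k$ misses $\sigma(F)$, it is entirely contained in $\sigma(B(p,2\varepsilon))$. This proves \eqref{3.1}.

\vskip0.1cm
\textit{Step 2: the chamber.} We may assume that $\hat h_k/\|\hat h_k\|$ converges to an endomorphism $T\neq0$ of $\R^{2,n}$. By \eqref{2.2},
\begin{equation}\label{3.2}
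h_kb\to p\quad\Longrightarrow\quad T\iota(b)\in\R_{\ge0}\cdot\iota(p).
\end{equation}
By \eqref{3.1}, with $z_k=y_k$, this applies to all $b$ in the open set $D(I^-(y))$. The corresponding vectors $\iota(b)$ span $\R^{2,n}$. Hence $T=\la\,\cdot\,,A\ra\,\iota(p)$ for some $A\ne0$.

Let $*$ denote the adjoint with respect to $\la\cdot\,,\cdot\ra$. Since $\hat h_k\hat h_k^*=\mathrm{Id}$, the operator $TT^*=\la A,A\ra\la\,\cdot\,,\iota(p)\ra\,\iota(p)$ is a multiple of the identity. So $A$ is null. By Lemma \ref{l:sign}, $\la\iota,A\ra>0$ on the connected set $D(I^-(y))$. This set therefore lies in a chamber $P(a)$, where $\iota(a)$ is a positive multiple of $A$.

From the form of $T$ we get $\iota\circ h_k\to\iota(p)$ locally uniformly on $P(a)$. The chamber is connected, $\iota$ is a covering onto its image, and $h_k\to p$ at some point of the chamber. Thus
\begin{equation}\label{3.3}
h_k\to p\quad\text{locally uniformly on }P(a).
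\end{equation}

\vskip0.1cm
\textit{Step 3: the half-space.} Let $V=(-\sin s,\cos s,0)$, so that $\la\iota,V\ra=\sin(s-t)$. Near $p$, the box $B$ is defined by $\la\iota,V\ra>0$. We may assume that $V_k=\hat h_k^{-1}V/\|\hat h_k^{-1}V\|$ converges to a vector $V_\infty\ne0$, which satisfies $\la V_\infty,V_\infty\ra\le0$. Put
\[
H=\{b\in P(a)\mid\la\iota(b),V_\infty\ra>0\}.
\]
By \eqref{3.3}, for $b$ in a compact subset of $P(a)$ and for large $k$, we have $h_kb\in B$ if and only if $\la\iota(b),V_k\ra>0$. So every compact subset of $H$ is eventually mapped into $B$. Conversely, by Lemma \ref{l:sign}, an open subset of $P(a)$ each of whose points is eventually mapped into $B$ is contained in $H$.

The last remark applies to $D(I^-(y))$, by \eqref{3.1}. It also applies to $I^-(b)\cap P(a)$ for $b\in H$, because $b'\ll b$ implies $t(h_kb')<t(h_kb)<s$ for large $k$. Hence $H$ is a nonempty past set of $P(a)$.

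In the coordinates \eqref{2.3}, $H$ is the set where a polynomial $c+\la\xi,v\ra-\kappa\la\xi,\xi\ra$ is positive. If $\kappa<0$, this polynomial is negative in the far past of every timelike line, which is impossible. If $\kappa>0$, it is positive in the far future of every timelike line, so $H=P(a)$. If $\kappa=0$, it is affine. In all cases $H$ is a past half-space.

\vskip0.1cm
\textit{Step 4: the cell.} Fix $w\ll y$. Let $H'$ be a connected open neighborhood of $D(w)$, relatively compact in $H$. For large $k$, the map $\gamma_k^{-1}\circ\sigma\circ h_k$ is a section over $H'$ which takes $D(w)$ to $w$. These sections agree, and so they define a section $\sigma_\infty$ over $H$.

Let $b\in H$ and $z=\sigma_\infty(b)$. For large $k$ we have $\gamma_kz=\sigma(h_kb)$, so \eqref{3.1} applies to the constant sequence $z$. By \eqref{3.2} and Lemma \ref{l:sign}, $\la\iota,A\ra>0$ on $D(I^-(z))$. This set is connected and meets $P(a)$, so it is contained in $P(a)$. Thus every past-directed timelike curve issuing from $z$ develops into the cone $I^-(b)\cap P(a)\subset H$, and hence it lies in $\sigma_\infty(H)$. Conversely, $\sigma_\infty$ maps this cone into $I^-(z)$. This shows that $z$ is Minkowskian with vertex $a$.

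It follows that $\sigma_\infty(H)$ is contained in a cell $U_0$ with chamber $P(a)$. The cell $\gamma_kU_0$ contains $\gamma_kw=\sigma(h_kD(w))$. For large $k$, the point $q=(s-r/2,\omega)$ is joined to $h_kD(w)$ by a future-directed timelike curve in $B$, so that $\sigma(q)\in\gamma_kU_0$. Therefore the cells $\gamma_kU_0$ are eventually equal to a single cell $U$. It contains a tail of the divergent sequence $\gamma_kw\in\sigma(B)$, and $D(U)$ contains the past half-space $h_kH$ of $P(h_ka)$.
\end{proof}

\subsection{Coverings with more than one end}\label{s3.3}

\begin{defn}
A cell $U$ is a \textit{Reeb cell} if $\Gamma_U\cong\Z$ and $D(U)$ contains a past half-space of its chamber.
\end{defn}

\begin{prop}\label{p:main}
If $X$ has more than one end, then either $D$ is a diffeomorphism onto $\E$, or $X$ contains a Reeb cell.
\end{prop}

\begin{proof}
By hypothesis there is a smooth function $\varphi$ on $X$ such that $K=\operatorname{supp}d\varphi$ is compact, while $\varphi-c$ has noncompact support for every constant $c$. Put $X_s=\{\tau<s\}$. Call $s\in\R$ \textit{admissible} if there is a locally constant function $\psi$ on $X_s$ such that $\{x\in X_s\mid\varphi(x)\ne\psi(x)\}$ is relatively compact in $X$.

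Since $\tau$ has no local minimum, no component of $X_s$ is relatively compact. So $\psi$ is unique. Every $s\le\min_K\tau$ is admissible, with $\psi=\varphi$. Let $s_0\le+\infty$ be the supremum of the admissible values. By uniqueness we obtain a locally constant function $\psi$ on $X_{s_0}$ such that, if
\[
S=\{x\in X_{s_0}\mid\varphi(x)\neq\psi(x)\},
\]
then $S\cap X_s$ is relatively compact for every $s<s_0$.

\vskip0.1cm
We claim that $S$ is not relatively compact. If $s_0=+\infty$, then $\psi$ is constant, and the claim follows from the choice of $\varphi$. Suppose that $s_0$ is finite and that $S$ is relatively compact. The set $Z=\{\tau\le s_0\}$ is a submanifold with boundary, whose interior is $X_{s_0}$. Using a collar, extend $\psi$ to a locally constant function on an open neighborhood $Z'$ of $Z$. Let $O$ be a relatively compact open set containing $\overline S\cup K$. Near each point of $\partial O\cap Z$, the function $\varphi-\psi$ is locally constant and equal to zero. By compactness, if $s>s_0$ is close to $s_0$, then $\overline O\cap X_s\subset Z'$ and $\varphi=\psi$ near $\partial O\cap X_s$. The function equal to $\psi$ on $O\cap X_s$ and to $\varphi$ on $X_s\setminus O$ is then locally constant. So $s$ is admissible, a contradiction.

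By the claim, there is a divergent sequence $x_k\in S$. Necessarily $\tau(x_k)\to s_0$.

\vskip0.1cm
Next, let $B\subset\{t<s_0\}$ be a simply connected domain, and let $N$ be a component of $D^{-1}(B)$ which meets $S$ and misses $K$. Then
\begin{equation}\label{3.4}
N\subset S,\quad\text{and $N$ is the image of a section over }B.
\end{equation}
Indeed, $\varphi-\psi$ is constant on $N$, so $N\subset S$. If $L\subset B$ is compact, then $N\cap D^{-1}(L)$ is closed in $X$ and is contained in $S\cap X_s$ for some $s<s_0$. Thus $D:N\to B$ is a proper local diffeomorphism, hence a covering, hence a diffeomorphism.

\vskip0.1cm
\textit{Case 1: $s_0=+\infty$.} By \eqref{3.4} there is a section $\sigma$ over $B=\{t>\max_K\tau\}$. Choose $p_k\in B$ with $I^+(\zeta^{-k}p_k)\subset B$. Along a subsequence, $\sigma(p_k)=\gamma_ky_k$ with $y_k\to y$. Since $\zeta$ is central, $\gamma_k^{-1}\circ\sigma\circ\rho(\gamma_k)$ is a section over $I^+(\zeta^{-k}D(y_k))$ passing through $y_k$. These domains eventually contain any given set $\{t>s\}$. For large $k$ the sections agree near $D(y)$ with the local inverse of $D$ at $y$. They therefore define a section over $\E$. As $X$ is connected, $D$ is a diffeomorphism.

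\vskip0.1cm
\textit{Case 2: $s_0<+\infty$.} We may assume that $D(x_k)\to p$, where $t(p)=s_0$. The set $K\cap D^{-1}(p)$ is finite. Choose relatively compact neighborhoods $O_i$ of its points on which $D$ is injective. If $r$ is small, the box $B=B(p,r)$ lies in every $D(O_i)$, and $K\cap D^{-1}(B)\subset\bigcup O_i$. So every component of $D^{-1}(B)$ which meets $K$ lies in $\bigcup O_i$.

Therefore, for large $k$, the component of $D^{-1}(B)$ through $x_k$ satisfies \eqref{3.4}. There are only finitely many such components, since each of them meets the finite set $S\cap D^{-1}(q)$, for a fixed $q\in B$. One of them contains infinitely many $x_k$. This gives a section $\sigma$ over $B$ which diverges at $p$, with $\sigma(B)\subset S\setminus K$.

Let $U$ be the cell given by Proposition \ref{p:blowup}. The set $U\cap X_{s_0}$ is connected, since any two of its points have a common past point. So $\psi$ takes a constant value $c_0$ on it. On $\sigma(B)$, which meets $U$, the function $\varphi$ takes a constant value $c_1\neq c_0$. Thus $\varphi=c_1$ along a divergent sequence of $U$. On the other hand, let $x\in U\cap X_{s_0}$. By Lemma \ref{l:cell}(2), $C(x)$ is a closed noncompact subset of $X$, contained in $U\cap X_s$ for some $s<s_0$. Hence $\varphi=c_0$ on $C(x)$ outside a compact set.

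Since $\varphi$ is locally constant outside $K$, it follows that $\overline U$ has at least two ends. By Lemma \ref{l:cell}(4), $\Gamma_U\cong\Z$, and $U$ is a Reeb cell.
\end{proof}

\begin{thmx}\label{thmA}
Let $M$ be a closed, time-oriented, conformally flat Lorentz manifold of dimension $n\ge3$. If $\pi_1(M)$ has more than one end, then either the universal covering of $M$ is conformal to $\E$, or $M$ contains a Reeb region.
\end{thmx}

\begin{proof}
Apply Proposition \ref{p:main} to the universal covering $X$ of $M$, and suppose that $U$ is a Reeb cell. Distinct cells are disjoint, so $R=U/\Gamma_U$ is an open subset of $M$. By Lemma \ref{l:cell}(1), $R$ is a past set, its universal covering is $U$, and $\pi_1(R)=\Gamma_U\cong\Z$ injects into $\pi_1(M)$. If $R=M$, then $X=U\cong\R^n$ would have one end. So $R$ is a Reeb region.
\end{proof}

\begin{remark}
A time-oriented Lorentz manifold is \textit{totally vicious} if $I^-(x)$ is the whole manifold for every $x$. Such a manifold has no Reeb region. So a closed, totally vicious, conformally flat Lorentz manifold has a one-ended fundamental group, unless it is covered by $\E$.
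\end{remark}

\section{Connected sums: the Kleinian case}\label{s4}

\subsection{Domains with a compact quotient}\label{s4.1}

Let $\Omega\subset\E$ be a domain, and let $\Gamma$ be a group of conformal transformations acting freely, properly discontinuously and cocompactly on $\Omega$. The subgroup $\Gamma_0=\Gamma\cap G$ has index at most two. With the inclusion as developing map, $(\Omega,\Gamma_0)$ is a developed covering.

\begin{prop}\label{p:klein}
If $\Omega$ has more than one end, then either $\Omega=\E$, or $\Gamma_0$ is infinite cyclic and fixes a point of $\E$. In both cases $\Omega$ has exactly two ends.
\end{prop}

\begin{proof}
Suppose that $\Omega\ne\E$. By Proposition \ref{p:main} there is a Reeb cell $U\subset P(a)$. A past-directed null ray of $P(a)$ issuing from $x\in U$ lies in $C(x)$. This set is closed in $\Omega$ and contained in $P(a)$, so the endpoint of the ray is not in $\Omega$. As $U$ contains a past half-space, these endpoints are dense in $\partial I^+(a)$. Since $\Omega$ is open, it misses $\partial I^+(a)$. Since it is connected, $\Omega\subset I^+(a)$.

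Moreover $a\in\overline\Omega$. If $a'\in\overline\Omega$ also satisfies $\Omega\subset I^+(a')$, then $a'\in J^+(a)$ and $a\in J^+(a')$, so $a'=a$. It follows that $\Gamma_0$ fixes $a$ and preserves $P(a)$. For $\gamma\in\Gamma_0$, the cells $U$ and $\gamma U$ are nonempty past sets of the same Minkowski chamber. They therefore meet, and hence coincide. Thus $\Gamma_0$ is the stabilizer of $U$, which is infinite cyclic. The last assertion follows from (E1).
\end{proof}

\subsection{The topology of Kleinian manifolds}\label{s4.2}

\begin{thmx}\label{thmB}
Let $M=\Omega/\Gamma$ be a closed Kleinian manifold, where $\Omega\subset\E$ and $n\ge3$. Then $\Omega$ has at most two ends. If $M=M_1\#M_2$, then either one of the summands is homeomorphic to $S^n$, or both have a double covering homeomorphic to $S^n$. If $n=3$, then $M$ is aspherical or is finitely covered by $S^1\times S^2$.
\end{thmx}

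\begin{proof}
The first assertion follows from Proposition \ref{p:klein}. Let $\Sigma\subset M$ be the sphere of the connected sum. It cuts $M$ into compact pieces $N_1$ and $N_2$, where $N_i$ is $M_i$ minus an open ball. Since $\Sigma$ is simply connected, its preimage in $\Omega$ is a locally finite union of disjoint smooth spheres. Identify $\E$ with the complement of two points in $S^n$. Each of these spheres separates $S^n$, and hence $\Omega$. So the graph dual to the decomposition of $\Omega$ along them is a tree. A component $\hat N_i$ of the preimage of $N_i$ covers $N_i$ with a degree $d_i\in\{1,2,\dots,\infty\}$ which depends only on $i$, and it has $d_i$ boundary spheres.

Suppose that $d_1,d_2\ge2$. Then the tree has no leaves, so neither side of any of the spheres is relatively compact in $\Omega$. If moreover $d_i\ge3$ for some $i$, three boundary spheres of $\hat N_i$ cut off three distinct ends of $\Omega$, which is impossible. Hence either some $d_i=1$, or $d_1=d_2=2$.

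If $d_i$ is finite, $\hat N_i$ is a compact submanifold of $S^n$ bounded by smooth spheres. By the generalized Schoenflies theorem \cite{Br}, a smoothly embedded $S^{n-1}$ in $S^n$ bounds a topological ball on each side. So the manifold obtained by capping off $\hat N_i$ with balls is homeomorphic to $S^n$. It covers $M_i$ with degree $d_i$, and the second assertion follows.

Finally, let $n=3$. After passing to a subgroup of index at most two in $\Gamma$, we may assume that $M$ is orientable. If $M$ is not prime, we have $d_1=d_2=2$ and $\hat N_i\cong S^2\times[0,1]$. In this case $M$ is finitely covered by $S^1\times S^2$. If $M$ is prime, it is either $S^1\times S^2$ or irreducible. An orientable irreducible 3-manifold with infinite fundamental group is aspherical, by the sphere theorem \cite{He}.
\end{proof}

\section{Connected sums: the complete case}\label{s5}

\subsection{Invariant quadratic forms}\label{s5.1}

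\begin{lemma}\label{l:form}
Let $h\in G$ fix a point $a\in\E$. Then there are an $\hat h$-invariant quadratic form $Q$ on $\R^{2,n}$ and a future-directed null vector $\ell\in\R^{1,n-1}$ such that $Q\circ\iota$ is nonzero at the endpoint of every ray $\xi-s\ell$ of $P(a)$.
\end{lemma}

\begin{proof}
Let $A=\iota(a)$. The map $\hat h$ preserves $\R A$ and induces an isometry $L$ of $A^\perp/\R A\cong\R^{1,n-1}$. By \eqref{2.4}, the endpoint of a ray with direction $\ell$ is represented by a vector $Y\in A^\perp$ with $Y\equiv-\ell$ modulo $A$.

Suppose that $L\ell$ is not proportional to $\ell$ for some null vector $\ell$. The form $Q(W)=\la W,\hat hW\ra$ is invariant, and $Q(Y)=\la\ell,L\ell\ra$. This is nonzero, because independent null vectors of a Lorentzian vector space are not orthogonal.

Otherwise $L$ preserves every null line, and since $n\ge3$ we have $L=\epsilon\,\mathrm{Id}$, with $\epsilon=\pm1$. Then $\hat h-\epsilon\,\mathrm{Id}$ maps the $(n+1)$-dimensional space $A^\perp$ into $\R A$. So there is $Z\in A^\perp\setminus\R A$ with $\hat hZ=\epsilon Z$. Take $Q(W)=\la W,Z\ra^2$ and any $\ell$ with $\la\ell,Z\ra\neq0$.
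\end{proof}

\subsection{The incompleteness of Reeb cells}\label{s5.2}

\begin{prop}\label{p:incomplete}
Let $X$ be a developed covering which contains a Reeb cell $U$. Then every $\Gamma$-invariant metric $g$ in the conformal class of $X$ has an incomplete null geodesic.
\end{prop}

\begin{proof}
Let $\delta$ generate $\Gamma_U$ and put $h=\rho(\delta)$. Then $h$ fixes the vertex $a$ of the chamber of $U$. Let $Q$ and $\ell$ be as in Lemma \ref{l:form}. Write $g=f^2D^*g_\E$, with $f>0$. By \eqref{2.2},
\[
(f\circ\delta)\,(j_h\circ D)=f,\qquad Q\circ\iota\circ h=j_h^2\,(Q\circ\iota).
\]
Hence the continuous function $f^2\,(Q\circ\iota\circ D)$ is $\delta$-invariant. By Lemma \ref{l:cell}(3), it is bounded on $U$.

Take $x\in U$, and let $c$ be the lift to $U$ of the past-directed null ray with direction $\ell$ issuing from $D(x)$. By Lemma \ref{l:cell}(2), $c$ leaves every compact subset of $X$. Along $c$, the function $Q\circ\iota\circ D$ has a nonzero limit, so $f$ is bounded. The function $t$ is an affine parameter on the null geodesics of $g_\E$. Therefore $c$ is, up to parametrization, a null geodesic of $g$, with affine parameter $\int f^2\,d\tau$. Since $t(a)<\tau\le\tau(x)$ on $c$, this inextendible ray has finite affine length.
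\end{proof}

\begin{thmx}\label{thmC}
Let $(M,g)$ be a closed conformally flat Lorentz manifold of dimension $n\ge3$ all of whose null geodesics are complete. Then either $\pi_1(M)$ has one end, or the universal covering of $M$ is conformal to $\E$. In particular, $\pi_1(M)$ is not a nontrivial free product other than $\Z_2*\Z_2$. If $n=3$, then $M$ is aspherical or is covered by $\E$.
\end{thmx}

\begin{proof}
The universal covering $X$ of $M$, with the group of deck transformations which preserve a time-orientation, is a developed covering. By Proposition \ref{p:incomplete} it has no Reeb cell. The first assertion then follows from Proposition \ref{p:main}. In particular $\pi_1(M)$ has at most two ends, whereas a nontrivial free product other than $\Z_2*\Z_2$ has infinitely many.

Let $n=3$ and suppose that $X$ has one end. As $X$ is simply connected, $H^1_c(X;\Z)=0$. By Poincar\'e duality, $H_2(X;\Z)=0$. Since $X$ is noncompact, its higher homology groups vanish as well. So $X$ is contractible.
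\end{proof}

\subsection{Examples}\label{s5.3}

\subsubsection{Quotients of the Einstein universe}
The involutions $(t,\omega)\mapsto(-t,-\omega)$ and $(t,\omega)\mapsto(2-t,-\omega)$ generate a group $\Z_2*\Z_2$ of isometries which acts freely on $\E$. The quotient is $\R P^n\#\R P^n$. It is Kleinian and geodesically complete, so the exceptions in Theorems \ref{thmB} and \ref{thmC} cannot be removed.

\subsubsection{Hopf manifolds}
Let $X=\R^{1,n-1}\setminus\{0\}$, and let $\Gamma$ be generated by $\xi\mapsto2\xi$. The quotient is $S^1\times S^{n-1}$. A point $\xi$ is Minkowskian if and only if $\xi\notin I^+(0)$. So there is exactly one cell, $U=\R^{1,n-1}\setminus J^+(0)$, and it is a Reeb cell. The Reeb region is the product of $S^1$ with the complement of a closed ball in $S^{n-1}$. This realizes the second alternative in Theorem \ref{thmA} and in Proposition \ref{p:klein}.

\subsubsection{Schottky groups}
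The free groups of \cite{Fr} act cocompactly on the complement of a Cantor set of closed null geodesics in compactified Minkowski space. Such a domain has infinitely many ends. Its preimage in $\E$, however, is acted upon cocompactly by an extension of the free group by $\Z$, and it has one end. The first assertion of Theorem \ref{thmB} is therefore specific to the simply connected model. The other two assertions concern only the quotient, and they hold for either model.

\begin{thebibliography}{99}

\bibitem{BCDGM} T. Barbot, V. Charette, T. Drumm, W. M. Goldman, and K. Melnick, \textit{A primer on the $(2+1)$ Einstein universe}, in: Recent developments in pseudo-Riemannian geometry, Eur. Math. Soc., Z\"urich, 2008, 179--229.

\bibitem{Br} M. Brown, \textit{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem{Ca} Y. Carri\`ere, \textit{Autour de la conjecture de L. Markus sur les vari\'et\'es affines}, Invent. Math. \textbf{95} (1989), 615--628.

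\bibitem{CG} A. Chalumeau and B. Galiay, \textit{Proper almost-homogeneous domains of the Einstein universe}, preprint, 2024.

\bibitem{Ch} S. Choi, \textit{Convex and concave decompositions of affine $3$-manifolds}, arXiv:1411.1273.

\bibitem{Fr} C. Frances, \textit{Lorentzian Kleinian groups}, Comment. Math. Helv. \textbf{80} (2005), 883--910.

\bibitem{Fri} D. Fried, \textit{Closed similarity manifolds}, Comment. Math. Helv. \textbf{55} (1980), 576--582.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \textit{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{He} J. Hempel, \textit{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Ku} R. S. Kulkarni, \textit{On the principle of uniformization}, J. Differential Geom. \textbf{13} (1978), 109--138.

\bibitem{LM} R. Lee and K. Melnick, \textit{Classification of closed conformally flat Lorentzian manifolds with unipotent holonomy}, preprint, 2024.

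\bibitem{Ma} B. Maskit, \textit{Kleinian groups}, Grundlehren Math. Wiss. 287, Springer, 1988.

\bibitem{MP} K. Melnick and V. Pecastaing, \textit{The conformal group of a compact simply connected Lorentzian manifold}, J. Amer. Math. Soc. \textbf{35} (2022), 81--122; arXiv:1911.06251.

\bibitem{No} S. P. Novikov, \textit{Topology of foliations}, Trans. Moscow Math. Soc. \textbf{14} (1965), 268--304.

\bibitem{SW} P. Scott and T. Wall, \textit{Topological methods in group theory}, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36, Cambridge University Press, 1979, 137--203.

\bibitem{St} J. Stallings, \textit{Group theory and three-dimensional manifolds}, Yale University Press, 1971.

\end{thebibliography}

\end{document}
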